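\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SO}{SO}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Vb}{\overline{V}}
\numberwithin{equation}{section}

\begin{document}

\title[The Hermite--Joubert problem in characteristic two]
{Frobenius modules, Lagrangians, and the Hermite--Joubert problem
in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we solve the Hermite--Joubert problem in characteristic $2$
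for all degrees $n\equiv 0,5,7 \pmod 8$. Namely, every separable field
extension of such a degree has a generator whose minimal polynomial contains
neither $T^{n-1}$ nor $T^{n-3}$. Under a condition on the discriminant the
term $T^{n-2}$ can be removed as well, so that the Bring--Jerrard form is
reached with no extension of the base field. These three residue classes are
optimal: every other class modulo a power of $2$ contains infinitely many
degrees for which the answer is negative. The generator is found by
intersecting a Lagrangian subspace of the second trace form with its
Frobenius shift.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hermite \cite{He} showed in 1861 that an equation of degree $5$ can be brought
to the form
\begin{equation}\label{eq:HJ}
T^n+c_2T^{n-2}+c_4T^{n-4}+c_5T^{n-5}+\dots+c_n=0
\end{equation}
by a Tschirnhaus transformation defined over the base field. Joubert \cite{Jo}
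did the same for $n=6$. Modern proofs were given by Coray \cite{Co} and Kraft
\cite{Kr}. The \emph{Hermite--Joubert problem} asks for which $n\ge 5$ every
separable field extension $L/K$ of degree $n$ has a generator $\theta$ with
minimal polynomial of the form \eqref{eq:HJ}. Equivalently, one requires
$\Tr(\theta)=\Tr(\theta^3)=0$, so that the problem concerns rational points on
a cubic hypersurface.

Beyond the two classical degrees, the results for arbitrary base fields have
been mostly negative. In characteristic $0$, Reichstein \cite{R1} showed that
the answer is no when $n$ is a power of $3$ or a sum of two distinct powers of
$3$. Nguyen \cite{Ng} added the sums of three distinct powers, as had been
conjectured by Brassil and Reichstein. The positive results of \cite{BR} for
the form \eqref{eq:HJ} allow an extension of $K$ of degree prime to $3$. To
remove this extension one would need the conjecture of Cassels and
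Swinnerton-Dyer, according to which a cubic hypersurface with a point of degree
prime to $3$ has a rational point.

In characteristic $2$, Hermite's theorem remains true \cite{Co,Kr}, while
Reichstein \cite{R2} discovered that Joubert's theorem fails. The question
about the other degrees is raised in the concluding remarks of \cite{R2}. To
our knowledge, $n=5$ is the only degree for which a positive answer over all
fields of characteristic $2$ has been published.

Here we obtain a positive answer for three eighths of all degrees. We prove in
Theorem \ref{thm:HJ} that \emph{if $K$ has characteristic $2$ and
$n\equiv 0,5,7\pmod 8$, then every separable extension of $K$ of degree $n$ is
given by an equation of the form \eqref{eq:HJ}}. This includes degrees such as
$13=9+3+1$, for which the statement is false in characteristic $0$. When the
discriminant of the extension takes a prescribed value, we can also arrange
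that $c_2=0$ (Theorem \ref{thm:BJ}). For $n\equiv 0,7\pmod 8$ the condition is
that the Galois group lie in the alternating group $A_n$. The resulting normal
form is that of Bring and Jerrard, whose classical construction requires square
and cube roots. Finally, we show that no further congruence class modulo a
power of $2$ can be added to our list (Corollary \ref{cor:sharp}).

Let us explain where the congruence comes from. In characteristic $2$ the map
$\sigma(x)=x^2$ is a semilinear operator on $L$, and
$\Tr(x^3)=\Tr(x\cdot\sigma x)$. On elements of trace zero, $\Tr(xy)$ is the
polar form of the quadratic form $c_2$, and $\sigma$ is compatible with this
form. Thus we are dealing with a difference module with an orthogonal
structure. If $U$ is a Lagrangian subspace, then the cubic form vanishes on
$U\cap\sigma U$. Two subspaces of complementary dimensions need not meet.
However, Lagrangians come in two families, and the parity of
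$\dim(U\cap\sigma U)$ turns out to depend only on $n$ modulo $8$. When it is
odd, linear algebra produces a point of the cubic over the field of definition
of $U$. Over a perfect field of characteristic $2$ that field can be taken to
be at most quadratic, and a quadratic point of a cubic yields a rational one.

Several of the ingredients are well known. The study of the relative position
of a flag and its Frobenius shift is due to Deligne and Lusztig \cite{DL}, and
the intersections $U\cap\sigma U$ for Lagrangians occur in the work of Ogus on
supersingular K3 surfaces \cite{Og}. The form $c_2$ and its relation to the
discriminant were studied by Revoy \cite{Rev} and by Berg\'e and Martinet
\cite{BM}. Cubic forms of the shape $\sum a_{ij}x_ix_j^2$ are the $q$-bic forms
of Cheng \cite{Ch} with $q=2$.

\vskip.1in
\noindent\textbf{Future Directions.}
We do not settle the problem in every degree. In characteristic $2$ the answer
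is negative if $n$ is a sum of at most two powers of $3$, and the conjecture of
Cassels and Swinnerton-Dyer predicts a positive answer otherwise (see Remark
\ref{rem:CSD}). Our theorem confirms this prediction in three residue classes
modulo $8$. In the other five classes the two kinds of degrees are mixed, and
the first case that we leave open is $n=11$. By Corollary \ref{cor:sharp}, a
solution there has to use more than the class of $n$ modulo a fixed power
of~$2$.

\vskip.1in
\noindent\textbf{Structure of the Paper.}
Section \ref{sec:data} fixes the notation for \'etale algebras and reduces the
problem to perfect fields. In Section \ref{sec:modules} we define the parity of
an orthogonal Frobenius module and show that the cubic form of an odd module
has a rational zero. Section \ref{sec:HJ} contains the computation of the
parity for \'etale algebras, the main theorems, the proof of their sharpness,
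and examples of low degree.

\section{Field-theoretic data}\label{sec:data}

Let $K$ be a field of characteristic $2$ with algebraic closure $\Kb$ and
absolute Galois group $\Gamma$. Let $E$ be an \'etale $K$-algebra of degree
$n\ge5$, for instance a separable field extension. An ordering of the $n$
homomorphisms $E\to\Kb$ identifies $E\otimes_K\Kb$ with $\Kb^{\,n}$, and we
write $x_1,\dots,x_n$ for the coordinates of an element $x$. An element
$x\in E$ generates $E$ as a $K$-algebra if and only if its coordinates are
pairwise distinct.

The characteristic polynomial of $x$ is
$T^n+c_1(x)T^{n-1}+\dots+c_n(x)$, where $c_i$ is the $i$th elementary symmetric
function of the coordinates. In particular $c_1=\Tr$. In characteristic $2$ we
have
\begin{equation}\label{eq:newton}
c_i(x^2)=c_i(x)^2,\qquad \Tr(x^3)=c_1(x)^3+c_1(x)c_2(x)+c_3(x).
\end{equation}
Hence the systems $c_1(x)=c_3(x)=0$ and $\Tr(x)=\Tr(x^3)=0$ are equivalent.

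We will use two quadratic characters of $\Gamma$. The \emph{discriminant}
$\delta_E:\Gamma\to\Z/2$ is the sign of the permutation of the homomorphisms
$E\to\Kb$. It vanishes exactly when the Galois group of $E$ lies in $A_n$. The
character $\chi:\Gamma\to\Z/2=\Gal(\F_4/\F_2)$ records the action on $\F_4$. It
vanishes exactly when $\F_4\subset K$.

\begin{Lem}\label{lem:perfect}
Let $K^{\rm perf}$ be the perfect closure of $K$ and let
$I\subset\{1,\dots,n\}$. If $E\otimes_KK^{\rm perf}$ has a generator $x$ with
$c_i(x)=0$ for all $i\in I$, then so does $E$.
\end{Lem}

\begin{proof}
Write $x=\sum\lambda_jy_j$ with $\lambda_j\in K^{\rm perf}$ and $y_j\in E$. For
large $m$ the element $x^{2^m}=\sum\lambda_j^{2^m}y_j^{2^m}$ lies in $E$. Its
coordinates are still pairwise distinct, and $c_i(x^{2^m})=c_i(x)^{2^m}$.
\end{proof}

Passing to $K^{\rm perf}$ does not change $\Gamma$, $\delta_E$ or $\chi$. The
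Lemma therefore allows us to assume that $K$ is perfect in the proofs of our
existence theorems.

\section{Orthogonal Frobenius modules and cubic forms}\label{sec:modules}

Throughout this section $K$ is a perfect field of characteristic $2$.

\subsection{Lagrangians and their two families}
Let $V$ be a $K$-vector space of dimension $2r\ge2$ with a quadratic form $Q$
whose polar form
\[
b(u,v)=Q(u+v)+Q(u)+Q(v)
\]
is nondegenerate. A \emph{Lagrangian} is an $r$-dimensional subspace on which
$Q$, and hence $b$, vanishes. Put $\Vb=V\otimes_K\Kb$, and let $\SO(\Vb)$ be the
identity component of the orthogonal group. We recall the following classical
facts, which hold in every characteristic.

\begin{Prop}\cite[Chapter III]{Che}\label{prop:families}
1) The variety of Lagrangians of $\Vb$ has two connected components, called
families. Each of them is a single $\SO(\Vb)$-orbit, and in particular is
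irreducible.

2) Two Lagrangians $U,U'$ lie in the same family if and only if
$\dim(U\cap U')\equiv r\pmod 2$.

3) If $Q(a)\ne0$, then the reflection $v\mapsto v+b(v,a)Q(a)^{-1}a$
interchanges the two families.

4) Let $U,U'$ be complementary Lagrangians. The Lagrangians complementary to
$U'$ are the graphs of the maps $U\to U'\simeq U^*$ given by alternating
matrices. They form a dense open subset of the family of $U$.
\end{Prop}

The group $\Gamma$ permutes the two families through a character
$\alpha_V:\Gamma\to\Z/2$, the Arf invariant of $Q$. We denote by $K_V$ the
fixed field of its kernel. It is a perfect field of degree at most $2$
over~$K$.

\begin{Lem}\label{lem:split}
There is an orthogonal decomposition $V=H\perp P$, where $H$ is a sum of $r-1$
hyperbolic planes and $\dim P=2$. The space $V\otimes_KK_V$ contains two
complementary Lagrangians.
\end{Lem}

\begin{proof}
If $r\ge2$, choose linearly independent $u,v\in V$ with $b(u,v)=0$. Since $K$
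is perfect,
\[
Q(\lambda u+\mu v)=\big(\lambda\sqrt{Q(u)}+\mu\sqrt{Q(v)}\big)^2
\]
has a nontrivial zero over $K$. Hence a hyperbolic plane splits off, and the
first statement follows by induction.

Let $W,W'$ be complementary Lagrangians of $H$, and let $\ell_+,\ell_-$ be the
two isotropic lines of $P\otimes\Kb$. The Lagrangians
\begin{equation}\label{eq:Upm}
U_\pm=(W\otimes\Kb)\oplus\ell_\pm
\end{equation}
meet in dimension $r-1$, so they lie in different families. Therefore $\Gamma$
permutes $\ell_+$ and $\ell_-$ through $\alpha_V$, and both lines are defined
over $K_V$. The required Lagrangians are spanned by $W,\ell_+$ and by
$W',\ell_-$.
\end{proof}

\subsection{The parity of a Frobenius module}
Next we add a difference operator to these data.

\begin{Def}
An \emph{orthogonal Frobenius module} over $K$ is a triple $(V,Q,\sigma)$,
where $(V,Q)$ is as above and $\sigma:V\to V$ is an additive bijection such
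that
\[
\sigma(\lambda v)=\lambda^2\sigma(v),\qquad Q(\sigma v)=Q(v)^2
\qquad(\lambda\in K,\ v\in V).
\]
Its \emph{cubic form} is $h(v)=b(v,\sigma v)$.
\end{Def}

The definition implies $b(\sigma u,\sigma v)=b(u,v)^2$. The operator $\sigma$
extends to any perfect extension of $K$ by
$\sigma(v\otimes\lambda)=\sigma v\otimes\lambda^2$, and the result is again an
orthogonal Frobenius module. In a basis $\{v_i\}$ of $V$ we have
\[
h\Big(\sum_i z_iv_i\Big)=\sum_{i,j}b(v_i,\sigma v_j)\,z_iz_j^2,
\]
so $h$ is a cubic form in the usual sense, and its formation commutes with
such extensions.

The bijection $\sigma$ of $\Vb$ takes Lagrangians to Lagrangians and preserves
the dimensions of their intersections. By part 2) of Proposition
\ref{prop:families}, it either preserves both families or interchanges them.
Accordingly, $\dim(U\cap\sigma U)$ is congruent modulo $2$ to $r$ for all $U$,
or to $r-1$ for all $U$. This justifies the following definition.

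\begin{Def}
An orthogonal Frobenius module $V$ is \emph{odd} if $\dim(U\cap\sigma U)$ is
odd for one, and hence for every, Lagrangian $U\subset\Vb$.
\end{Def}

\subsection{Rational points for odd modules}
Oddness forces the quadric and the cubic to have a common point over $K_V$.

\begin{Prop}\label{prop:common}
If $V$ is odd, then there is a nonzero $v\in V\otimes_KK_V$ with
$Q(v)=h(v)=0$. More precisely, for every Lagrangian $U\subset V\otimes_KK_V$
the subspace $U\cap\sigma U$ is nonzero, and both $Q$ and $h$ vanish on it.
\end{Prop}

\begin{proof}
Such a Lagrangian $U$ exists by Lemma \ref{lem:split}. Since $K_V$ is perfect,
$\sigma U$ is a $K_V$-subspace, and it is again a Lagrangian. The dimension of
$U\cap\sigma U$ does not change when we extend scalars to $\Kb$. It is therefore
odd, and in particular positive. If $v\in U\cap\sigma U$, then both $v$ and
$\sigma v$ belong to $\sigma U$. Hence $Q(v)=0$ and $b(v,\sigma v)=0$.
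\end{proof}

To obtain many points from one, we use a theorem of Koll\'ar.

\begin{Thm}\cite{Ko}\label{thm:kollar}
A smooth cubic hypersurface of dimension at least $2$ over an arbitrary field
is unirational over that field as soon as it has a rational point.
\end{Thm}

\begin{Thm}\label{thm:cubic}
Let $V$ be an odd orthogonal Frobenius module of dimension $2r\ge4$. Then
$X=\{h=0\}\subset\PP(V)$ is a smooth cubic hypersurface which has a $K$-point
and is unirational over $K$.
\end{Thm}

\begin{proof}
The differential of $h$ at $v\in\Vb$ is $u\mapsto b(u,\sigma v)$. It is nonzero
for $v\neq0$, so $X$ is smooth of dimension $2r-2\ge2$.

Proposition \ref{prop:common} gives a point $p\in X(K_V)$. Suppose that $p$ is
not defined over $K$. Then $[K_V:K]=2$, and the line through $p$ and its
conjugate $p'$ is defined over $K$. If this line lies in $X$, then $X$ has a
$K$-point. Otherwise it meets $X$ in a $K$-rational divisor $p+p'+p''$ of
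degree $3$, and $p''$ is a $K$-point. It remains to apply Theorem
\ref{thm:kollar}.
\end{proof}

\section{Trace modules and the Hermite--Joubert problem}\label{sec:HJ}

\subsection{The trace module of an \'etale algebra}
In this subsection $K$ is perfect, and the degree $n\ge5$ of $E$ is either odd
or divisible by $4$. Let $E_0\subset E$ be the kernel of the trace. The polar
form of $c_2$ is
\[
\sum_{i\ne j}x_iy_j=\Tr(x)\Tr(y)+\Tr(xy),
\]
and its restriction to $E_0$ is $\Tr(xy)$. The form $\Tr(xy)$ is nondegenerate
on $E$, and $E_0$ is the orthogonal complement of $1$. Thus the radical of the
restriction is $E_0\cap K$, which is zero for odd $n$ and equals $K$ for even
$n$. If $4$ divides $n$, then $c_2(1)=\binom n2=0$, so $c_2$ descends to
$E_0/K$. Squaring is a bijection of $E$ which maps $E_0$ onto $E_0$ and $K$
onto $K$. In view of \eqref{eq:newton}, we arrive at the following object.

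\begin{Def}
The \emph{trace module} of $E$ is the orthogonal Frobenius module
\[
V_E=\begin{cases}E_0,& n\text{ odd},\\ E_0/K,& n\equiv0\pmod4,\end{cases}
\qquad Q(x)=c_2(x),\qquad \sigma(x)=x^2 .
\]
\end{Def}

It has dimension $2r$ with $r=\lfloor(n-1)/2\rfloor$, and its cubic form is
\begin{equation}\label{eq:h}
h(x)=\Tr(x^3)=c_3(x),\qquad x\in E_0 .
\end{equation}

Let $V_0$ be the trace module of the split algebra $\F_2^{\,n}$ over $\F_2$.
The identification $E\otimes\Kb=\Kb^{\,n}$ gives
$\Vb_E=V_0\otimes_{\F_2}\Kb$. In these coordinates $\sigma$ is the
coordinatewise squaring, that is, it acts only on the second tensor factor. The
symmetric group $S_n$ acts on $\Vb_E$, preserving $Q$ and commuting with
$\sigma$. The transposition $(ij)$ is the reflection in the vector $e_i+e_j$,
where $e_1,\dots,e_n$ is the standard basis. By Proposition
\ref{prop:families}, the group $S_n$ permutes the two families through the
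sign character.

The next Proposition is the source of the congruence modulo $8$. Its second
part is the known relation between the Arf invariant of $c_2$ and the
discriminant (see \cite{Rev,BM}).

\begin{Prop}\label{prop:parity}
1) The module $V_E$ is odd if and only if $n\equiv0,5,7\pmod8$.

2) We have $\alpha_{V_E}=\delta_E$ for $n\equiv0,1,7\pmod 8$, and
$\alpha_{V_E}=\delta_E+\chi$ for $n\equiv3,4,5\pmod8$.
\end{Prop}

\begin{proof}
Apply Lemma \ref{lem:split} to $V_0$ over $\F_2$, so that $V_0=H\perp P$, and
consider the integer
\[
S=\sum_{v\in V_0}(-1)^{Q(v)} .
\]
Such sums are multiplicative in orthogonal decompositions. A hyperbolic plane
contributes $2$ and an anisotropic plane contributes $-2$. Hence $P$ is
hyperbolic if $S>0$ and anisotropic if $S<0$.

A vector $x\in\F_2^{\,n}$ has trace zero when the number $w$ of its nonzero
coordinates is even, and in that case $c_2(x)=\binom w2\equiv w/2\pmod2$. Thus
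$S$ (for odd $n$) or $2S$ (for even $n$) is equal to
\[
\sum_{w\text{ even}}\binom nw(-1)^{w/2}
=\operatorname{Re}\,(1+\sqrt{-1})^n=2^{n/2}\cos\frac{\pi n}4 .
\]
It follows that $P$ is hyperbolic for $n\equiv0,1,7$ and anisotropic for
$n\equiv3,4,5\pmod8$.

If $P$ is hyperbolic, the lines $\ell_\pm$ are defined over $\F_2$, and the
Lagrangians \eqref{eq:Upm} satisfy $\sigma U_+=U_+$. If $P$ is anisotropic,
these lines are conjugate over $\F_4$, and $\sigma U_+=U_-$. We obtain the
following table, which proves 1).
\[
\begin{array}{c|cccccc}
n \bmod 8 & 0&1&3&4&5&7\\ \hline
r \bmod 2 & 1&0&1&1&0&1\\
\dim(U_+\cap\sigma U_+) & r&r&r-1&r-1&r-1&r\\
\text{parity} &\text{odd}&\text{even}&\text{even}&\text{even}&\text{odd}&\text{odd}
\end{array}
\]

For 2), note that $\gamma\in\Gamma$ acts on $\Vb_E=V_0\otimes\Kb$ as
$1\otimes\gamma$ followed by a permutation of sign $\delta_E(\gamma)$. The map
$1\otimes\gamma$ fixes $U_+$ and $U_-$ if $P$ is hyperbolic, and permutes them
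through $\chi(\gamma)$ if $P$ is anisotropic.
\end{proof}

For $i\ne j$, the equation $x_i=x_j$ defines a hyperplane
$H_{ij}\subset\PP(\Vb_E)$. The intersection of all these hyperplanes is empty,
since a constant vector of trace zero represents $0$ in $\Vb_E$. A $K$-point of
$\PP(V_E)$ outside their union is represented by a generator of $E$.

\subsection{The Hermite--Joubert form}
Over finite fields Zariski density has to be replaced by counting, and we
dispose of this first.

\begin{Lem}\label{lem:finite}
Let $K=\F_q$ with $q$ a power of $2$, and let $E=\F_{q^n}$.

1) If $n\ge14$, then $E$ has a generator with $c_1=c_2=c_3=0$.

2) If $n=8$, then $E$ has a generator with $c_1=c_3=0$.
\end{Lem}

\begin{proof}
1) Warning's second theorem \cite[Chapter 6]{LN} states that a system of
polynomial equations in $n$ variables over $\F_q$, whose degrees add up to
$d<n$, has either no solutions or at least $q^{n-d}$ of them. Our system has
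$d=6$ and the solution $0$. The number of elements lying in proper subfields
containing $K$ is less than $2q^{n/2}$, and $2q^{n/2}\le q^{n-6}$.

2) Let $\psi$ be a nontrivial additive character of $K$. The number of
solutions of $\Tr(x)=\Tr(x^3)=0$ is
\[
N=q^{-2}\sum_{\lambda,\mu\in K}\ \sum_{x\in E}\psi\big(\Tr(\lambda x+\mu x^3)\big).
\]
The terms with $\mu=0$ contribute $q^6$. For $\mu\ne0$ the inner sum has
absolute value at most $2|E|^{1/2}=2q^4$, by Weil's bound for a cubic
polynomial \cite[Chapter 5]{LN}. Hence $N\ge q^6-2q^4>q^4$. The elements which
do not generate $E$ form the subfield $\F_{q^4}$, so some solution is a
generator.
\end{proof}

We are now in a position to prove the main result.

\begin{Thm}\label{thm:HJ}
Let $K$ be a field of characteristic $2$, and let $E$ be an \'etale
$K$-algebra of degree $n\ge 5$ with $n\equiv0,5,7\pmod8$. Assume that $K$ is
infinite or that $E$ is a field. Then $E$ has a generator $\theta$ with
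\[
c_1(\theta)=c_3(\theta)=0 .
\]
In particular, every separable field extension of $K$ of degree $n$ is given by
an equation of the form \eqref{eq:HJ}.
\end{Thm}

\begin{proof}
By Lemma \ref{lem:perfect} we may assume that $K$ is perfect. The module $V_E$
is odd by Proposition \ref{prop:parity}, and its dimension is at least $4$.
Thus Theorem \ref{thm:cubic} applies to the cubic $X\subset\PP(V_E)$. By
\eqref{eq:h}, a $K$-point of $X$ is represented by an element of $E$ with
$c_1=c_3=0$.

Suppose that $K$ is infinite. Since $X$ is unirational over $K$, the set $X(K)$
is Zariski dense. Being a smooth cubic hypersurface of positive dimension, $X$
is geometrically irreducible and lies in no hyperplane. Therefore some
$K$-point of $X$ avoids all the $H_{ij}$, and it gives the desired generator.

Suppose that $K$ is finite, so that $E$ is a field. For $n=8$ and for $n\ge15$
we use Lemma \ref{lem:finite}. The remaining degrees $5$, $7$, $13$ are odd
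primes. For them, a $K$-point of $X$ gives a nonzero $\theta\in E_0$. As
$E_0\cap K=0$, this element lies outside $K$ and hence generates $E$.
\end{proof}

\subsection{The Bring--Jerrard form}
The passage to the third point in the proof of Theorem \ref{thm:cubic} does not
preserve the equation $Q=0$. When $K_V=K$ this step is unnecessary, and we can
remove one more coefficient. For this we need to know that the intersection
$U\cap\sigma U$ is sufficiently general.

\begin{Lem}\label{lem:general}
Let $K$ be perfect and $n\equiv0,5,7\pmod8$. In each family of Lagrangians of
$\Vb_E$ there is a nonempty open set of $U$ for which $U\cap\sigma U$ is a line
lying in none of the hyperplanes $H_{ij}$.
\end{Lem}

\begin{proof}
Fix a family $\mathcal L$. Since $\sigma$ is the coordinatewise squaring,
$U\mapsto\sigma U$ is a morphism of varieties. The function
$\dim(U\cap\sigma U)$ is upper semicontinuous and takes odd values. So the set
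$Z\subset\mathcal L$ where it equals $1$ is open, and
$\varphi(U)=U\cap\sigma U$ defines a morphism $\varphi:Z\to\PP(\Vb_E)$.

We check that $Z$ is nonempty by the usual argument from \cite{DL}. Choose
$U_0\in\mathcal L$ and a Lagrangian $U_1$ with $\dim(U_0\cap U_1)=1$. Both
$U_1$ and $\sigma U_0$ meet $U_0$ in odd dimension, so they belong to the same
family. Hence $U_1=g\,\sigma U_0$ for some $g\in\SO(\Vb_E)$. This group is
connected and is defined over $\F_2$ by means of $V_0$. Let $F$ be its
Frobenius endomorphism. Lang's theorem \cite{La} says that
$a\mapsto a^{-1}F(a)$ is surjective, so $g=a^{-1}F(a)$ for some $a$. For
$U=aU_0$ we get
\[
\sigma U=F(a)\,\sigma U_0=aU_1 ,
\]
and therefore $U\in Z$.

The group $A_n$ preserves $\mathcal L$ and commutes with $\sigma$. Thus it acts
on $Z$, and $\varphi$ is equivariant. Suppose that $\varphi(Z)$ lies in the
union of the $H_{ij}$. Since $Z$ is irreducible, $\varphi(Z)$ lies in one of
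them. Since $A_n$ permutes these hyperplanes transitively, $\varphi(Z)$ lies in
all of them. This is impossible, because their intersection is empty.
\end{proof}

\begin{Thm}\label{thm:BJ}
In the setting of Theorem \ref{thm:HJ}, assume in addition that
\[
\delta_E=0\ \text{ if } n\equiv0,7\pmod8,\qquad
\delta_E=\chi\ \text{ if } n\equiv5\pmod8 .
\]
Then $E$ has a generator $\theta$ with
$c_1(\theta)=c_2(\theta)=c_3(\theta)=0$.
\end{Thm}

\begin{proof}
Again we may assume that $K$ is perfect. By Proposition \ref{prop:parity}, the
module $V=V_E$ is odd and $K_V=K$.

Let $K$ be infinite. By Lemma \ref{lem:split}, $V$ has two complementary
Lagrangians defined over $K$. By part 4) of Proposition \ref{prop:families},
one of the families contains a dense open affine space defined over $K$. Hence
the Lagrangians defined over $K$ are dense in this family, and one of them, say
$U$, lies in the open set of Lemma \ref{lem:general}. The line $U\cap\sigma U$
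is defined over $K$ and is represented by a generator $\theta\in E_0$.
Proposition \ref{prop:common} and \eqref{eq:h} give
$c_2(\theta)=c_3(\theta)=0$.

Let $K$ be finite. The Galois group of the field $E$ is generated by an
$n$-cycle, so the hypothesis excludes $n=8$. For $n\ge15$ we use Lemma
\ref{lem:finite}. For $n=5,7,13$, Proposition \ref{prop:common} gives a nonzero
$\theta\in E_0$ with $c_2(\theta)=c_3(\theta)=0$, and it generates $E$ as
before.
\end{proof}

\subsection{The other residue classes}
We turn to the negative side. Obstructions of the following kind were found by
Reichstein \cite{R1,R2}. We include a proof, which in characteristic $2$ is
short.

\begin{Prop}\label{prop:negative}
Let $n\ge5$ be of the form $3^a$ or $3^a+3^b$ with $a,b\ge0$, and let $k$ be a
field of characteristic $2$. There exist a field $K\supset k$ and a separable
field extension $L/K$ of degree $n$ in which every solution of
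$\Tr(x)=\Tr(x^3)=0$ belongs to $K$.
\end{Prop}

\begin{proof}
We first construct an \'etale algebra with this property. Put
$K_0=k(t_1,\dots,t_a,u_1,\dots,u_b)$, where the variables $u_j$ are omitted if
$n=3^a$. Let $E'$ be obtained from $K_0$ by adjoining cube roots of the $t_i$,
and $E''$ by adjoining cube roots of the $u_j$. Set $E=E'$ if $n=3^a$, and
$E=E'\times E''$ otherwise.

The monomials $t^{I/3}$ with $I\in\{0,1,2\}^a$ form a basis of $E'$. For
$I\in\Z^a$, the trace of $t^{I/3}$ equals $t^{I/3}$ if $I\equiv0\pmod 3$ and
vanishes otherwise. Let $x'=\sum\lambda_It^{I/3}$. Then
$x'^2=\sum\lambda_J^2t^{2J/3}$, and $I+2J\equiv0\pmod3$ only for $I=J$.
Therefore
\[
\Tr(x')=\lambda_0,\qquad \Tr(x'^3)=\sum_I\lambda_I^3t^I .
\]
The same formulas hold for $x''=\sum\mu_Ju^{J/3}\in E''$. For $x=(x',x'')$ the
equation $\Tr(x)=0$ means $\lambda_0=\mu_0$, and then $\Tr(x^3)=0$ reads
\[
\sum_{I\ne0}\lambda_I^3t^I+\sum_{J\ne0}\mu_J^3u^J=0 .
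\]
For $E=E'$ the same holds with all $\mu_J=0$. With respect to the lexicographic
valuation of $K_0$, the nonzero terms of this sum have values which are
distinct modulo $3$. Hence every term vanishes, and $x\in K_0$.

Now we deform $E$ to a field. As $K_0$ is infinite, $E=K_0[T]/(f)$ for a monic
separable polynomial $f$ of degree $n$. Put $K=K_0(s)$ and $L=K[T]/(f-s)$. Then
$L=K_0(T)$ is a field, separable of degree $n$ over $K$. Suppose that
$x=\sum_{i<n}\xi_iT^i\in L\setminus K$ is a solution. If $n$ is even, adding an
element of $K$ to $x$ preserves the two equations, so we may assume $\xi_0=0$.
After multiplying by a power of $s$, all the $\xi_i$ are regular at $s=0$ and
not all of them vanish there. Setting $s=0$ gives a nonzero solution
$\bar x\in E$, which must lie in $K_0$. For even $n$ this contradicts
$\xi_0=0$. For odd $n$ it contradicts $\Tr(\bar x)=0$.
\end{proof}

Together with Theorem \ref{thm:HJ}, this gives a complete answer for
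arithmetic progressions whose difference is a power of $2$.

\begin{Cor}\label{cor:sharp}
Let $m\ge3$ and $\rho\in\Z$. The Hermite--Joubert problem in characteristic $2$
has a positive answer for all sufficiently large $n\equiv\rho\pmod{2^m}$ if and
only if $\rho\equiv0,5,7\pmod8$.
\end{Cor}

\begin{proof}
Sufficiency is Theorem \ref{thm:HJ}. The element $3$ has order $2^{m-2}$ modulo
$2^m$, so its powers run periodically through all the classes congruent to $1$
or $3$ modulo $8$. If $\rho\equiv1,3\pmod8$, the progression therefore contains
infinitely many numbers $3^a$. If $\rho\equiv2,4\pmod 8$, it contains
infinitely many numbers $3^a+1$, and if $\rho\equiv6\pmod 8$, infinitely many
numbers $3^a+3$. Proposition \ref{prop:negative} applies to all of them.
\end{proof}

\begin{Rem}\label{rem:CSD}
Suppose that $n$ is not a sum of at most two powers of $3$. Let $K'$ be the
fixed field of a Sylow $3$-subgroup of the Galois group of $E$. Then
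$E\otimes K'$ is a product of at least three fields, each of degree a power of
$3$. The sum $x$ of two of its primitive idempotents is not a scalar and
satisfies $\Tr(x)=\Tr(x^3)=0$. So the cubic $\Tr(x^3)=0$ in
$\PP\big(E_0/(E_0\cap K)\big)$ has a point of degree prime to $3$ (compare
\cite{Co,BR}), and the conjecture of Cassels and Swinnerton-Dyer predicts a
$K$-point. Theorem \ref{thm:cubic} and Proposition \ref{prop:parity} establish
this for perfect $K$ whenever $n\equiv0,5,7\pmod8$. The same conclusion for
arbitrary $K$ follows by raising to a power of $2$, as in Lemma
\ref{lem:perfect}.
\end{Rem}

\subsection{Examples}
Let $n=7$. Theorem \ref{thm:BJ} says that in characteristic $2$ every septic
extension with Galois group contained in $A_7$ is given over the base field by
an equation
\[
T^7+c_4T^3+c_5T^2+c_6T+c_7=0 .
\]
The mechanism is visible for $K=\F_2$ and $E=\F_{128}$. Here $\sigma$ is linear,
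and its characteristic polynomial on $V_E$ is $(z^3+z+1)(z^3+z^2+1)$. The
kernels of the two factors are complementary Lagrangians, each equal to its own
Frobenius shift. Their nonzero vectors are the roots of $T^7+T+1$ and of
$T^7+T^3+1$ respectively.

For $n=5$, Theorem \ref{thm:HJ} recovers Hermite's theorem in characteristic
$2$. This degree also shows that the condition on the discriminant in Theorem
\ref{thm:BJ} cannot simply be dropped. Indeed, for $K=\F_2$ and $E=\F_{32}$ we
have $\delta_E=0\ne\chi$. The field $E$ is given by $T^5+T^3+1$, which has the
form \eqref{eq:HJ}. On the other hand, no polynomial $T^5+c_4T+c_5$ is
irreducible over $\F_2$, because $T^5+1$ has a root and
\[
T^5+T+1=(T^2+T+1)(T^3+T^2+1).
\]

\end{document}
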